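\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\title[Secant varieties of point--line flag varieties]{Secant varieties of point--line flag varieties\\ in all homogeneous embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

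\begin{document}

\begin{abstract}
We compute the dimension of every secant variety of $\Fl(1,2;V_n)$ in every homogeneous embedding $\cO(a,b)$. The $s$-th secant variety is defective exactly when $(n,a,b,s)$ is $(3,1,1,2)$, $(4,1,1,3)$ or $(3,2,2,7)$, and the defect is then one. The answer was known for $a=b=1$, by Bernardi, Canino and Isoldi, and for $n=3$, by Baur and Draisma. We deduce the generic rank in every Schur module with two rows of different lengths, and generic identifiability in all subgeneric ranks except possibly the largest.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and guiding question}

The Alexander--Hirschowitz theorem \cite{AH95} describes the secant dimensions of projective space in all its homogeneous embeddings, with an explicit list of exceptions. One would like such a list for each family of flag varieties. This paper provides it for the variety $\Fl(1,2;V_n)$ of pairs formed by a line in $\PP(V_n)$ and a point on it, where $V_n\simeq\C^n$ and $n\geq3$.

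Let $a,b\geq1$ and $(p,q)=(a+b,b)$. The line bundle $\cO(a,b)$ embeds $\Fl(1,2;V_n)$ as the closed orbit $F_{(p,q),n}\subseteq\PP(\Sch_{(p,q)}V_n)$. This orbit has dimension $2n-3$, and
\[
N=\dim\Sch_{(p,q)}V_n=\frac{p-q+1}{n-1}\binom{p+n-1}{n-2}\binom{q+n-2}{n-2}.
\]
Its $s$-th secant variety is \emph{defective} if its dimension is less than $\min\{N,s(2n-2)\}-1$. Bernardi, Canino and Isoldi \cite{BCI} classified the defective cases in the embedding $\cO(1,1)$. We ask what happens when the embedding varies as well, and we prove that
\[
\sigma_s(F_{(a+b,b),n})\text{ is defective}
\iff
(n,a,b,s)\in\{(3,1,1,2),\ (4,1,1,3),\ (3,2,2,7)\};
\]
see Theorem~\ref{thm:main}. There is no restriction on $n$, $a$, $b$ or $s$. The generic rank and an identifiability statement follow in Corollary~\ref{cor:rank}.

The proof is an induction along a chain $\Fl(1,2;V_n)\supset H\supset\Fl(1,2;V_{n-1})$ of divisors. For $a,b\geq2$, the differential Horace method applies to each link. The main difficulty lies in the embeddings with $a=1$ or $b=1$. There, one of the residual systems comes from a variety of smaller dimension, so a double point imposes too few conditions on it. For $b=1$ and for $\cO(1,2)$, we restrict to $\Fl(1,2;V_{n-1})$ in a single step of codimension two. Each specialized point then leaves two residual conditions, and their independence reduces to a bound on subsystems of rank one. For the other embeddings with $a=1$, we first degenerate the linear system, which makes a different divisor available.

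We use the theorem of \cite{BCI}, whose proof is computer-assisted, as an input. No further machine computation is needed. We do not treat other types of flags. Identifiability in the largest subgeneric rank is left open when $2n-2$ does not divide $N$.

\subsection{Previous work}

The closest results are \cite{BCI} and the classification for $n=3$ by Baur and Draisma \cite{BD}. Between them they contain the three defective cases. Computer experiments on closed orbits appear in \cite{BDdG}, and smooth quadrics are studied with the Horace method in \cite{CF}. Ranges of nondefectivity for arbitrary flag varieties were obtained by Barbosa Freire, Casarotti and Massarenti \cite{BFCM} and by Blomenhofer and Casarotti \cite{BC23}. For our varieties, the latter bound gives the expected dimension when $s$ differs from $N/(2n-2)$ by at least $2n-2$. It leaves about $4n$ secant orders undecided in each embedding.

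Several of our tools are borrowed. The stationarity argument of Section~\ref{sec:stat} goes back to \AA dlandsvik \cite{Adl} and was developed for invariant varieties in \cite{BC23,BC25}. It was combined with the Horace method for Segre--Veronese varieties in \cite{ABGO}. Our splittings are variants of those of Abo, Ottaviani and Peterson \cite{AOP} and of the tropical method used in \cite{BD}. Lemma~\ref{lem:horace} is the differential Horace lemma of \cite{AH00}, applied on a blow-up. We include proofs of the versions that we need.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the known cases, and Section~\ref{sec:tools} contains the specialization lemmas. Section~\ref{sec:b1} treats $b=1$. Section~\ref{sec:H} solves the interpolation problem on $H$, and Section~\ref{sec:small} settles three embeddings of $\Fl(1,2;V_4)$. Section~\ref{sec:final} treats the remaining embeddings and ends with the classification.

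\section{Linear systems, flag varieties, and known cases}\label{sec:prelim}

\subsection{Linear systems and double points}

We work over $\C$ and write $c_+=\max\{c,0\}$. A \emph{linear system} on an irreducible variety $M$ is a finite-dimensional space $W$ of sections of a line bundle. Put $e=\dim M+1$, and let $W[s]$ be the subspace of sections singular at $s$ general points. If $W$ embeds $M$, then $\dim W[s]$ is the codimension of $\sigma_s(M)$, by Terracini's Lemma.

A set of $s$ double points is \emph{independent} if it imposes $se$ conditions on $W$. It \emph{kills} $W$ if only the zero section satisfies these conditions. In either case it has \emph{maximal rank}. If $W$ is pulled back from a variety of smaller dimension, independence refers to that variety.

We call $W$ \emph{nondefective} if any number of general double points has maximal rank. It is \emph{nondefective with $j$ points on $D$} if this remains true when at most $j$ of the points are instead general on the subvariety $D$. It suffices to check this for the \emph{critical values} $s=\lfloor\dim W/e\rfloor$ and $s=\lceil\dim W/e\rceil$, with at least $j$ points on $D$.

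We use semicontinuity without comment, as well as the fact that $k$ general simple points leave a space of dimension $(\dim W-k)_+$. We also use \emph{collisions}: any set of at most $j(\dim D+1)$ general points of a smooth subvariety $D$ specializes to a subscheme of $j$ double points supported at general points of $D$.

\subsection{The flag variety and two subvarieties}\label{sec:flags}

Let $n=m+1\geq4$, and let $V_m=\ker\alpha$ be a hyperplane of $V_n$. Write a flag as $\ell=\langle v\rangle\subset\Pi=\langle v,v'\rangle$, and set
\[
X=\Fl(1,2;V_n)\ \supset\ H=\{\ell\subset V_m\}\ \supset\ Y=\Fl(1,2;V_m).
\]
These varieties are smooth, with $e=2m$, $2m-1$ and $2m-2$, respectively. For $p\geq q\geq0$, let $\cX_{p,q}$, $\cH_{p,q}$, $\cY_{p,q}$ be the spaces of sections of $\cO(p-q,q)$ on them, and let $x_{p,q}$, $h_{p,q}$, $y_{p,q}$ be their dimensions. A section is a polynomial of bidegree $(p,q)$ in $(v,v')$ that is invariant under $v'\mapsto v'+cv$. The system $\cY_{p,0}=\Sym^pV_m^*$ is pulled back from $\PP(V_m)$, and the systems with $p=q$ are pulled back from Grassmannians.

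All these dimensions increase with $p-q$ and with $q$. The dimension formula of the introduction gives
\begin{equation}\label{eq:ratios}
\frac{y_{p,q}}{y_{p-1,q}}=\frac{p-q+1}{p-q}\cdot\frac{p+m-1}{p+1},
\qquad
\frac{y_{p,q}}{y_{p,q-1}}=\frac{p-q+1}{p-q+2}\cdot\frac{q+m-2}{q}.
\end{equation}

Choose $\be\in V_n$ with $\alpha(\be)=1$, and a frame $(v,v')$ over an open set $Y^\circ\subset Y$. The frames $(v+t\be,v'+u\be)$ identify $Y^\circ\times\C^2$ with an open subset of $X$, in which $H=\{t=0\}$ and $Y=\{t=u=0\}$. Expanding in $u$ gives the first of the decompositions
\begin{equation}\label{eq:cells}
\cH_{p,q}=\bigoplus_{i=0}^q u^{i}\,\cY_{p,q-i},
\qquad
\cX^\circ_{p,q}=\bigoplus_{j=0}^{p-q}t^j\,\cH_{p-j,q},
\end{equation}
and the second one defines $\cX^\circ_{p,q}$. By the branching rule, $\dim\cX^\circ_{p,q}=x_{p,q}$. Hence $\cX^\circ_{p,q}$ is the space spanned by the lowest-order terms in $t$ of the elements of $\cX_{p,q}$. Equivalently, it is the limit of $\cX_{p,q}$ under rescaling of $t$. In particular, the restrictions to $H$ and $Y$ are surjective, and it suffices to prove maximal rank for $\cX^\circ_{p,q}$. This remains true when some points lie on $H$.

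The conormal bundle of $Y$ in $X$ is the tautological bundle $\cU$ with fibre $\Pi$. The vector
\[
z=\alpha(v)v'-\alpha(v')v\in\Pi\cap V_m
\]
generates the ideal of $Y$, and the blow-up of $X$ along $Y$ parametrizes the triples $(\ell,\Pi,[z])$ with $z\in\Pi\cap V_m$. Its projection to $\PP(V_n)\times\PP(V_m)$ is an isomorphism where $\ell\neq[z]$. On this open set the exceptional divisor $E$ has equation $\alpha(v)=0$. Therefore the elements of $\cX_{p,q}$ vanishing to order $q$ along $Y$ are exactly the forms of bidegree $(p-q,q)$ in $(v,z)$.

\subsection{Known cases}

\begin{theorem}[\cite{AH95}]\label{thm:AH}
For $d\geq3$, any $s$ general double points have maximal rank on $\Sym^d\C^k$, unless $(d,k,s)$ is $(4,3,5)$, $(4,4,9)$, $(4,5,14)$ or $(3,5,7)$. In these cases they leave dimension $1$ instead of $0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{BD}}]\label{thm:BD}
For $p>q\geq1$, the only defective secant varieties of $F_{(p,q),3}$ are $\sigma_2(F_{(2,1),3})$ and $\sigma_7(F_{(4,2),3})$. Both have defect one.
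\end{theorem}

\begin{theorem}[{\cite[Section~6]{BCI}}]\label{thm:BCI}
For $n\geq3$, the variety $\sigma_s(F_{(2,1),n})$ is defective exactly when $(n,s)$ is $(3,2)$ or $(4,3)$. The defect is then one.
\end{theorem}

We argue by induction on $n$. From Section~\ref{sec:b1} on, \emph{we assume the classification for $Y$}. Thus $\cY_{p,q}$ is nondefective for $p>q\geq1$, apart from the three secant varieties just listed.

\section{Specialization lemmas}\label{sec:tools}

\subsection{Stationarity}\label{sec:stat}

\begin{lemma}\label{lem:stat}
Let $W$ be the complete system of a very ample line bundle on a flag variety $M$, and let $e=\dim M+1$.
\begin{enumerate}
\item[(a)] One has $\dim W[s]\leq\max\{\dim W-se,\binom e2\}$. The $s$ points are independent if $(s-1)e+\binom e2<\dim W$, and they kill $W$ if $(s+1)e-\binom e2>\dim W$.
\item[(b)] Suppose that $M$ is a homogeneous $\PP^1$-bundle whose fibres are embedded as lines, and that $s$ general double points are independent. Then $f$ general fibres impose $2f$ further conditions, provided that $se+2f\leq\dim W-e+1$.
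\end{enumerate}
\end{lemma}

\begin{proof}
Let $T,T_1,T_2,\ldots\subset W^*$ be general affine tangent spaces, and put $A_j=T\cap(T_1+\dots+T_j)$. Suppose that $A_j=A_{j+1}\neq0$. By symmetry, $A_j$ is unchanged when one $T_i$ is replaced by $T_{j+1}$. Repeating this exchange shows that $A_j$ depends only on $T$. As $T$ varies, these spaces span a nonzero submodule of the irreducible module $W^*$. Hence $T_1+\dots+T_j=W^*$.

It follows that the number of new conditions imposed by successive points is nonincreasing, and takes each of the values $1,\dots,e-1$ at most once. Summing these numbers gives (a).

For (b), let $U\subset W^*$ be spanned by general tangent spaces and general fibres, with $\operatorname{codim}U>e$. Suppose that the cone $L$ over a further general fibre meets $U$ nontrivially. Adding one tangent space or one fibre to $U$ gives a proper subspace, which does not contain $L$. So $L\cap U$ is unchanged by either addition. As before, it depends only on $L$, and $U=W^*$. This is a contradiction.
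\end{proof}

A space of sections of a vector bundle has \emph{rank one} if it spans at most a line in each fibre.

\begin{lemma}\label{lem:rank2}
Let $R$ be a finite-dimensional space of sections of a bundle of rank two on an irreducible variety. Suppose that each subspace of rank one has dimension at most $\max\{\beta,\dim R-\beta\}$. Then the sections in $R$ vanishing at $\beta$ general points form a space of dimension $(\dim R-2\beta)_+$.
\end{lemma}

\begin{proof}
Let $R_j$ be the subspace defined by the first $j$ points. The claim is clear unless some $R_j$ with $j<\beta$ has rank one and dimension at least $2$. In that case $R_j$ and $R_{j+1}\neq0$ span the same line in the generic fibre. Exchanging the points one at a time shows that this line does not depend on them. So $R_\beta$ lies in a fixed subspace $S$ of rank one, and $\dim R_\beta\leq(\dim S-\beta)_+\leq(\dim R-2\beta)_+$.
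\end{proof}

\subsection{Splittings}

\begin{lemma}\label{lem:split}
Let $U_0,\dots,U_d$, with $d\geq1$, be linear systems on a variety $Z$, trivialized over a smooth open set. Let $W=\bigoplus t^iU_i$, where $t$ is a new coordinate. Choose finite subsets $Z_0,\dots,Z_d$ of the open set, with $|Z_i|=k_i$, and put $Z_{-1}=\emptyset$. Let $U_i'\subseteq U_i$ consist of the sections that are singular on $Z_i$, vanish on $Z_{i-1}$ and, if $i=d-1$, also vanish on $Z_d$.

Then the double points at $Z_0\times\{0\}$ and at $k_1+\dots+k_d$ general points leave a subspace of $W$ of dimension at most $\sum\dim U_i'$.

If $U_d$ is pulled back along a $\PP^1$-bundle on whose fibres $U_{d-1}$ has degree one, the same holds when $U_{d-1}'$ is required to vanish on the whole fibres through $Z_d$.
\end{lemma}

\begin{proof}
A section $\sum t^if_i$ is singular at $(z,0)$ if and only if $f_0$ is singular at $z$ and $f_1(z)=0$. For $d\geq2$, the claim therefore follows by induction, applied to $\tilde U_1\oplus tU_2\oplus\cdots$, where $\tilde U_1\subseteq U_1$ is the subspace vanishing on $Z_0$.

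For $d=1$, move the remaining points to $Z_1\times\{\infty\}$. The conditions at $(z,t)$ are $f_0(z)=f_1(z)=0$ and $df_0(z)+t\,df_1(z)=0$. The last one tends to $df_1(z)=0$. In the second situation, $f_1(z)=0$ forces $f_1$ to vanish on the fibre through $z$. The conditions then imply, for every $t$, that $f_0$ vanishes on this fibre too.
\end{proof}

We call these two versions the \emph{splittings} $(k_0,\dots,k_d)$ and $(k_0,\dots,k_d)^*$. The sets $Z_i$ are general unless stated otherwise. In particular,
\begin{equation}\label{eq:two}
\dim(U_0\oplus tU_1)[k_0+k_1]\leq(\dim U_0[k_0]-k_1)_++(\dim U_1[k_1]-k_0)_+ .
\end{equation}

\subsection{Two Horace steps}

Let $W$ be a linear system on a smooth variety $M$, and let $D\subset M$ be smooth and irreducible. Let $E$ be the exceptional divisor of the blow-up along $D$, so that $E=D$ if $D$ is a divisor. Let $W_j\subseteq W$ be the subspace vanishing to order $j$ along $D$, and put $w_j=\dim W_j$. We regard $W_1$ as a system on the blow-up, after dividing by the equation of $E$.

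Write
\[
s=\beta+\eps+g,\qquad k=\eps+g.
\]
Take $g$ points of $M\setminus D$, general unless stated otherwise, together with $\eps$ general points of $E$ and $\beta$ general points of $D$. Let $R\subseteq W_1$ consist of the sections that are singular at the $g$ points and whose restriction to $E$ is singular at the $\eps$ points. Let $R'\subseteq R$ consist of those whose normal derivative along $D$ vanishes at the $\beta$ points. Finally, put $\tau=\dim(W/W_1)[\beta]$, computed on $D$.

\begin{lemma}\label{lem:horace}
If $\eps\leq\tau$, the double points of $M$ at the $\beta+g$ points and at $\eps$ general points leave a subspace of $W$ of dimension at most $\dim R'+\tau-\eps$.
\end{lemma}

\begin{proof}
Write the space of sections singular at the $\beta+g$ points as $A_0\oplus A_1$, where $A_1$ is its intersection with $W_1$. Then $A_0$ injects into $(W/W_1)[\beta]$. Near each of the $\eps$ points, choose coordinates $(t,\xi)$ on the blow-up with $E=\{t=0\}$, and move the point to $(c,0)$. For $c\neq0$, write a section as $cf_0+tf_1$, with $f_0\in A_0$ and $tf_1\in A_1$. It is singular at $(c,0)$ if and only if, at this point,
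\[
f_0+f_1=0,\qquad \partial_\xi(f_0+f_1)=0,\qquad f_1+c\,\partial_t(f_0+f_1)=0.
\]
For $c=0$, these equations force $f_0$ to vanish at $\eps$ general points of $D$. This leaves at most $\tau-\eps$ dimensions for $f_0$, and the solutions with $f_0=0$ form $R'$.
\end{proof}

\begin{proposition}[Divisor step]\label{prop:div}
Let $D$ be a divisor. Suppose that the $\beta$ points are independent on $W/W_1$, and let $\eps=w_0-w_1-\beta(e-1)$. Assume that:
\begin{enumerate}
\item[(D1)] the $g$ double points kill $W_2$;
\item[(D2)] together with $\eps$ double points of $M$ at general points of $D$, they leave a subspace of $W_1$ of dimension at most $\max\{w_1-ke,\ \beta-\eps\}$.
\end{enumerate}
Then the $s$ double points of Lemma~\ref{lem:horace} have maximal rank on $W$.
\end{proposition}

\begin{proof}
By (D2), $\dim R\leq\max\{w_1-ke+\eps,\beta\}$. By (D1), $R$ restricts injectively to $D$. Hence $\dim R'=(\dim R-\beta)_+\leq(w_0-se)_+$, and $\tau=\eps$.
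\end{proof}

Condition (D2) holds if some independent set of double points, $\eps$ of them on $D$, leaves a subspace of $W_1$ of dimension $\Lambda$ with $\Lambda+\eps\leq\beta$. To check (D1), we use that a critical $s$ satisfies $se\geq w_0-e+1$, and so
\begin{equation}\label{eq:g}
ge\geq w_1-\beta-(\eps+1)(e-1).
\end{equation}

Now take $W=\cX_{p,q}$ and $D=Y$. We say that $S\subseteq W_1$ has rank one if its normal derivatives do. These are sections of $\cU\otimes\cO(p-q,q)$ on $Y$.

\begin{proposition}[Codimension two step]\label{prop:cod2}
Let $\eps\leq\tau$, and assume that:
\begin{enumerate}
\item[(C1)] $\dim R=w_1-2mg-(2m-1)\eps$;
\item[(C2)] $R\cap W_2=0$;
\item[(C3)] every $S\subseteq R$ of rank one has dimension at most $\max\{\beta,\dim R-\beta\}$.
\end{enumerate}
Then $s$ double points, $\beta$ of them on $Y$, leave a subspace of $\cX_{p,q}$ of dimension at most
\begin{equation}\label{eq:cod2}
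(\dim R-2\beta)_++\tau-\eps.
\end{equation}
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:rank2} and~\ref{lem:horace}.
\end{proof}

The \emph{standard choice} of $\beta$ and $\eps$ is given by $y_{p,q}=(2m-2)\beta+\eps$ with $0\leq\eps\leq2m-3$. If $\cY_{p,q}$ is nondefective, this choice makes \eqref{eq:cod2} equal to the expected value $(x_{p,q}-2ms)_+$.

To check (C3), we sort the subspaces $S$ into types, each defined by a closed condition in the Grassmannian of $W_1$. The dimension of the subspaces of one type can then be bounded after any specialization of the points. Different types may use different specializations.

\section{The embeddings \texorpdfstring{$\cO(a,1)$}{O(a,1)}}\label{sec:b1}

\subsection{The residual system}

We apply Proposition~\ref{prop:cod2} to $\cX_{p,1}$, with $p\geq3$ and $s$ critical. Put
\[
P=\binom{m+p-1}{m},\qquad \pi=\pi_p=\frac P{p+1}.
\]
Then $y_{p,1}=(m-1)m\pi$ and $x_{p,1}=m(m+p)\pi$. The standard choice gives $\beta=\lfloor m\pi/2\rfloor$ and
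\begin{equation}\label{eq:k}
p\pi-2+\frac{\eps}{m-1}<2k<p\pi+4,\qquad\text{where } p\pi=P-\pi.
\end{equation}

By Section~\ref{sec:flags}, $W_1$ consists of the forms $\theta(v)\cdot z=\sum_{i=1}^m\theta_i(v)z_i$ with $\theta_i\in\Sym^{p-1}V_n^*$. The subspace $W_2$ consists of those divisible by $\alpha(v)$.

Let $S$ have rank one. Then $(\theta(v)\cdot z)(\theta'(v)\cdot v)=(\theta'(v)\cdot z)(\theta(v)\cdot v)$ for all $\theta,\theta'\in S$ and $v,z\in V_m$. So $S$ is of one of two types.
\begin{itemize}
\item \emph{Type I}: $\theta(v)\cdot v$ vanishes on $V_m$ for all $\theta\in S$. Equivalently, $S\subseteq\alpha(v)\cX_{p-1,1}$. If $\alpha(v)f\in R$, then $f$ is singular at the $g$ points, and $f|_Y$ is singular at $\eps$ general points of $Y$.
\item \emph{Type II}: for each $v\in V_m$, the vectors $\theta(v)$ with $\theta\in S$ span at most a line.
\end{itemize}

We use the following \emph{block specialization}. Decompose $V_m$ into coordinate subspaces, called blocks, and move the component $z$ of each of the $k$ points into one of them. Then $R$ becomes a direct sum $\bigoplus R_i$, with one summand per block. A point imposes a double point on its own block, and requires $\theta(v)$ to vanish on the other blocks. If $\bigoplus R_i$ meets $W_2$ trivially, each of its subspaces of type II injects into some $R_i$. In that case
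\begin{equation}\label{eq:typeII}
\dim S\leq\max_i\dim R_i\qquad\text{for $S$ of type II}.
\end{equation}

\subsection{The case $p=3$}

\begin{lemma}\label{lem:pencil}
Let $j\leq m$. On the forms of bidegree $(2,1)$ on $\PP(V_n)\times\PP^1$, any $j$ general double points and at most $n(n-j)/2$ general fibres $\{v\}\times\PP^1$ impose independent conditions. This remains true if the double points and at most $m(m-j)/2$ of the fibres lie over $\PP(V_m)$.
\end{lemma}

\begin{proof}
Take a basis $\be_1,\dots,\be_n$ whose first $m$ vectors span $V_m$. Put the double points at $(\be_i,\zeta_i)$ for $i\leq j$, with distinct $\zeta_i$. The forms singular there are spanned by $(\zeta-\zeta_i)v_iv_l$, $v_lv_{l'}$ and $\zeta v_lv_{l'}$, where $i\leq j<l'\leq l$. This space has the expected dimension $(n-j)(n+1)$.

Now impose the fibres over the points $\be_l$, then over $\be_l+\be_{l'}$, then over $\be_l+\be_{2i-1}+\be_{2i}$, where $j<l'<l$ and $2i\leq j<l$. Each fibre annihilates two new coefficients. There are at least $n(n-j)/2$ of them, and at least $m(m-j)/2$ have $l\leq m$.
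\end{proof}

\begin{proposition}\label{prop:31}
The system $\cX_{3,1}$ is nondefective with $\lfloor m\pi_3/2\rfloor$ points on $Y$.
\end{proposition}

\begin{proof}
Here $\pi=n(n+1)/8$. For $m\geq12$ we make the standard choice. For $m\leq11$ we use the following values.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccc}
m&3&3&4&4&5&6&7&8&9&9&10&11\\\hline
s&7&8&13&14&21&31,32&45&61,62&82&83&107,108&136,137\\
\beta&3&4&7&8&13&21&31&45&61&62&82&107\\
\eps&0&0&2&0&1&0&6&0&5&0&9&5\\
g&4&4&4&6&7&10,11&8&16,17&16&21&16,17&24,25
\end{array}
\]
The choice is standard unless $m\in\{3,4,9\}$. In those six columns, \eqref{eq:cod2} takes the expected values $3,0,1,0,9,0$.

\emph{Condition (C1).} Use $\lfloor m/2\rfloor$ blocks of dimension two and, for odd $m$, one block of dimension one. For $m=3$, assign three points to the first block and one to the second. Lemma~\ref{lem:pencil} then gives (C1).

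For $m\geq4$ we have
\[
k\leq(\lfloor n/2\rfloor+1)\lfloor m/2\rfloor\leq n^2/4.
\]
This follows from the table for $m\leq11$, and from $k<3n(n+1)/16+2\leq n^2/4-1$ otherwise. Distribute the $g$ points, and then the $\eps$ points, cyclically among the blocks of dimension two. Each block receives $j\leq n/2+1$ points, and hence $k-j\leq n(n-j)/2$. If $\eps\leq m$, the position of $\eps$ points on a hyperplane is no restriction. Otherwise $m\geq12$, and $\eps\leq2m-3\leq m(m-j)/2$. So Lemma~\ref{lem:pencil} applies to each of these blocks. The block of dimension one, if present, receives $k\leq P$ simple points, of which $\eps\leq\binom{m+1}2$ lie on $\PP(V_m)$. These are independent.

\emph{Condition (C2).} The space $W_2\simeq V_n^*\otimes V_m^*$ is killed by $m$ general double points. We have $g\geq m$, by the table for $m\leq11$ and by \eqref{eq:k} for $m\geq12$.

\emph{Condition (C3), type II.} Such a space $S$ injects into $\Sym^2V_m^*$, and $\binom{m+1}2\leq\beta$ for $m\geq6$. For $m=3,4,5$, the block specialization still satisfies (C2). Indeed, each block of dimension two receives at least two of the $g$ points, and $g\geq n$ when $m$ is odd. The bound \eqref{eq:typeII} gives $\dim S\leq3,7,13$, respectively, so $\dim S\leq\beta$.

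\emph{Condition (C3), type I.} Let $\eps'=\min\{\eps,\lfloor m/2\rfloor\}$. Any $\eps'$ general flags lie in a common hyperplane, so
\[
\dim S\leq\dim\cX_{2,1}[g+\eps']+2\eps'.
\]
By Theorem~\ref{thm:BCI}, this is at most $0,4,2,0,20,0,8$ for $m=3,\dots,9$, hence at most $\beta$. For $m\geq10$, keep $m$ general points, which kill $W_2$, and move all the others to $E$. By \eqref{eq:k},
\[
\dim S\leq\dim\cY_{2,1}[k-m]\leq\frac{(m^2-1)(30-m)_+}{24}\leq\frac{m(m+1)(m+2)}{16}=\frac{m\pi}2.\qedhere
\]
\end{proof}

\subsection{The case $p\geq4$}

\begin{proposition}\label{prop:p1}
For every $p\geq3$, the system $\cX_{p,1}$ is nondefective with $\lfloor m\pi_p/2\rfloor$ points on $Y$.
\end{proposition}

\begin{proof}
We use induction on $p$, starting from Proposition~\ref{prop:31}. Let $p\geq4$ and make the standard choice. Use $m$ blocks of dimension one, and distribute the $g$ points, and then the $\eps$ points, cyclically. Block $i$ receives $k_i$ double points and $k-k_i$ simple points, with $|mk_i-k|\leq m-1$.

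Assume first that $(m,p)\notin\{(3,4),(3,5),(3,6),(4,4)\}$. Since $\pi_p$ increases with $p$, we then have $\pi\geq\max\{10,m+6\}$ and $\pi_{p-1}\geq5$. We also note that
\begin{equation}\label{eq:pi}
p\pi>(m+p-1)\pi_{p-1}=\dim\Sym^{p-2}V_n^*+(m-1)\pi_{p-1}.
\end{equation}

\emph{Condition (C1).} Block $i$ carries at most $k+mk_i\leq2k+m-1<P$ conditions. For $m=3$ we have $\eps\leq3$, so all the points are general and Theorem~\ref{thm:AH} applies. Let $m\geq4$. At most two double points of the block lie on $\PP(V_m)$, and its simple points on $\PP(V_m)$ collide into two more. These four points are still in general position. From $k>2\pi-1$ we get $k-k_i\geq2m+2$, and so $(k_i+2)(m+1)<P$. By Theorem~\ref{thm:AH}, the $k_i+2$ double points are independent. Thus the $k_i$ double points and the special simple points are independent, and the remaining simple points are general.

\emph{Condition (C2).} We check it in the block specialization. By \eqref{eq:k} and \eqref{eq:pi}, the number of conditions that the $g$ points place on each block is at least
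\[
2g-m+1>p\pi-5(m-1)>\dim\Sym^{p-2}V_n^*.
\]
Some of these points are simple. So for $p\geq5$ they kill $\Sym^{p-2}V_n^*$, by Theorem~\ref{thm:AH}. For $p=4$ we have $m\geq5$ and $g>2\pi-2m+2\geq\binom m2+2$. Each block then has two double points and $\binom m2$ further points, and these kill the quadrics.

\emph{Condition (C3).} For type II, \eqref{eq:typeII} and \eqref{eq:k} give
\[
\dim S\leq P-2k+m-1+\lceil\eps/m\rceil<\pi+m+2\leq m\pi/2.
\]
For type I, the induction hypothesis applies with $\eps$ points on $Y$. Since $x_{p-1,1}<mp\pi$ by \eqref{eq:pi}, it gives
\[
\dim S\leq(x_{p-1,1}-2mk)_++2\eps\leq6m-6\leq m\pi/2.
\]

In the four remaining cases $\eps\leq m$, so the points in each block are general. The data are as follows.
\[
\begin{array}{c|ccccc}
(m,p)&(3,4)&(3,5)&(3,5)&(3,6)&(4,4)\\\hline
(\beta,\eps,k)&(6,0,8)&(8,3,15)&(8,3,16)&(12,0,24)&(14,0,14)\\
\dim R_i&3,3,6&6,6,6&2,5,5&8,8,8&5,5,9,9\\
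x_{p-1,1}&45&84&84&140&105
\end{array}
\]
Condition (C1) follows from Theorem~\ref{thm:AH}. Condition (C2) holds as above, since $g\geq\binom m2+2$ and $g\geq2m$ for $p=4$, and $2g-2\geq\dim\Sym^{p-2}V_4^*$ for $p=5,6$. Finally, $\dim R_i\leq\beta$, $x_{p-1,1}\leq2mk$ and $2\eps\leq\beta$, which gives (C3).
\end{proof}

\section{Double points on the divisor \texorpdfstring{$H$}{H}}\label{sec:H}

For $p\geq3$, put
\[
B_p=y_{p,0}=\binom{m+p-1}p,\qquad r_p=\frac{y_{p,1}}{2m-2}=\frac{p\,B_p}{2(p+1)},\qquad
\phi_p=\lceil r_p\rceil+\Bigl\lceil\frac{B_p-\lceil r_p\rceil}m\Bigr\rceil.
\]
Note that $\phi_p<r_p+(B_p-r_p)/m+2$.

\begin{lemma}\label{lem:H1}
On $\cH_{p,1}$, the double points at $\lfloor r_p\rfloor$ general points of $Y$ are independent. Moreover, $\cH_{p,1}[\phi_p]=0$.
\end{lemma}

\begin{proof}
Apply the splittings $(\lfloor r_p\rfloor,0)$ and $(\lceil r_p\rceil,\phi_p-\lceil r_p\rceil)$ to $\cY_{p,1}\oplus u\cY_{p,0}$, and use Theorem~\ref{thm:AH}.
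\end{proof}

\begin{proposition}\label{prop:H}
Let $2\leq q<p$, $p\geq4$ and $(m,p)\neq(3,4)$. Then $\cH_{p,q}$ is nondefective with $\lfloor y_{p,q}/(2m-2)\rfloor$ points on $Y$.
\end{proposition}

\begin{proof}
We use induction on $q$, and apply Proposition~\ref{prop:div} to $Y\subset H$ with the standard choice. Here $W_j=u^j\cH_{p,q-j}$, and \eqref{eq:g} gives
\begin{equation}\label{eq:gH}
(2m-1)g\geq h_{p,q-1}-\beta-(2m-2)^2.
\end{equation}
Write $B=B_p$ and $r=r_p$.

\emph{The case $q=2$.} Here $\beta=\bigl\lfloor\frac{(p-1)m}{4(p+1)}B\bigr\rfloor$. We first check (D2). For $m\geq4$, Lemma~\ref{lem:H1} leaves
\[
\Lambda=h_{p,1}-(2m-1)\lfloor r\rfloor<B-r+2m-2.
\]
So $\Lambda+\eps\leq\beta$ as soon as $\frac{(p-1)m-2p-4}{4(p+1)}B\geq4m-5$. The left side increases with $p$, and the inequality fails only for $(m,p)=(4,4),(4,5),(5,4)$. In these cases $(\Lambda,\eps,\beta)$ is $(21,0,21)$, $(35,2,37)$, $(42,4,52)$, so (D2) holds as well.

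For $m=3$ we have $p\geq5$ and $y_{p,1}=p(p+2)$. Use the splitting $(k_0,4)^*$ with $k_0=\lfloor(y_{p,1}-11)/4\rfloor\geq y_{p,1}/4-3$. It is independent, by Lemma~\ref{lem:stat}(b) and the inequality $12+k_0\leq B$. Hence
\[
\Lambda+\eps\leq\tfrac14(p+2)^2-2\leq\tfrac38(p-1)(p+2)=y_{p,2}/4.
\]

For (D1), inequality \eqref{eq:gH} becomes
\[
(2m-1)g\geq\frac{3pm+m+4}{4(p+1)}B-(2m-2)^2.
\]
This gives $g\geq B/m$ unless $(m,p)$ is $(3,5)$ or $(3,6)$. There $g\geq7$ and $g\geq12$, respectively, so again $g\geq B/m$. For $p=4$ and $m=4,5$, we have $g\geq14$ and $g\geq23$, which avoids the exceptions of Theorem~\ref{thm:AH}. Thus the $g$ points kill $\cY_{p,0}$.

\emph{The case $q\geq3$.} Put $y=y_{p,q-1}$. Then $y\geq42$ if $m=3$, and in general $y\geq y_{4,2}=m^2(m^2-1)(m+2)(m+3)/80$. Both $y$ and $y_{p,q}$ are at least $(2m-2)^2$. So $\eps\leq\beta$, and the induction hypothesis gives (D2).

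By \eqref{eq:ratios} we have $\beta\leq y/3$, and hence
\[
(2m-1)g\geq h_{p,q-2}+\tfrac23y-(2m-2)^2\geq h_{p,q-2}.
\]
This proves (D1) for $q\geq4$. For $q=3$, it suffices to have $g\geq\phi_p$, which follows from
\[
(2m-1)g\geq h_{p,1}+\tfrac{m-1}m(B-r)+2m-1.
\]
Now $\frac{m-1}m(B-r)=\frac{p+2}{(p-1)m^2}\,y\leq\frac29y$. So it is enough that $\frac49y\geq(2m-2)^2+2m-1$. This holds unless $(m,p)=(3,5)$, where $g=16$ and $\phi_5=13$.
\end{proof}

\section{Three low-dimensional cases}\label{sec:small}

In this section $m=3$. The dimensions $y_{j,0},y_{j,1},\ldots$ are
\[
6,8,6\quad(j=2),\qquad 10,15,15,10\quad(j=3),\qquad 15,24,27,24\quad(j=4).
\]

\begin{lemma}\label{lem:small}
The following splittings of the systems $\cH_{p,q}$ in \eqref{eq:cells} give independent sets of double points. In each case, $k_0$ of the points may lie on $Y$.
\[
\begin{array}{c|cccccc}
\text{system}&\cH_{2,1}&\cH_{3,1}&\cH_{4,1}&\cH_{3,2}&\cH_{4,2}&\cH_{4,3}\\\hline
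\text{dimension}&14&25&39&40&66&90\\
\text{splitting}&(1,1)^*&(2,2)^*&(3,4)^*&(3,3,0)&(6,3,3)^*&(6,5,4,0)\\
\text{points}&2&4&7&6&12&15
\end{array}
\]
\end{lemma}

\begin{proof}
All columns except the first follow from Theorems~\ref{thm:AH} and~\ref{thm:BD} and Lemma~\ref{lem:stat}(b). For the first, identify $\cY_{2,1}^*$ with $\mathfrak{sl}_3$. The tangent space at $v\otimes\xi$ lies in $v\otimes V_3^*+V_3\otimes\xi$. It meets the fibre $w\otimes w^\perp$ trivially when $\xi(w)\neq0$.
\end{proof}

\begin{proposition}\label{prop:small}
For $m=3$, the systems $\cX_{3,2}$, $\cX_{4,3}$ and $\cX_{4,2}$ are nondefective.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:div} to $W=\cX^\circ_{p,q}$ and $D=\{u=0\}$. Then
\begin{equation}\label{eq:rows}
W/W_1=\bigoplus_{j=0}^{p-q}t^j\cY_{p-j,q},\qquad W_i=u^i\bigoplus_{j=0}^{p-q}t^j\cH_{p-j,q-i}.
\end{equation}
In each splitting of $W_1$, the $\eps$ special points belong to $Z_0$ and lie on $Y$.

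\emph{The partition $(3,2)$, with $s=10$.} We claim that a general fibre of $Y\to\Gr(2,V_3)$ imposes two conditions on the three-dimensional space $A=\cY_{3,2}[3]$. Otherwise $A=\sigma A'$, where $A'$ is a net of forms of degree $d\in\{1,2\}$ on $\Gr(2,V_3)\simeq\PP^2$. If $d=1$, then $\sigma\in\cY_{2,1}[3]=0$. If $d=2$, then $\sigma$ is a linear form in $v$. The conics in $A'$ then pass through the three points and are singular at one of them, so $\dim A'\leq1$. Both cases are impossible.

So the splitting $(3,1)^*$ of $W/W_1$ is independent, and we take $(\beta,\eps,g)=(4,1,5)$. The splitting $(3,2)$ kills $W_2$. The splitting $(4,2)$ of $W_1$ leaves dimension $3+0$. Here the simple point on $Y$ does impose a condition on $\cH_{2,1}$, because the splitting $(1,1)^*$ leaves two dimensions in $\cY_{2,1}$. Thus (D2) holds.

\emph{The partition $(4,3)$, with $s=23,24$.} The splitting $(4,2)^*$ of $W/W_1$ is independent by Lemma~\ref{lem:stat}(b). So we take $\beta=6$ and $\eps=4$, which gives $k=17,18$ and $g\geq13$. Since $\phi_4=9$ and $\dim\cH_{3,1}[4]=5$, the splitting $(9,4)$ kills $W_2$.

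The splitting $(12,5)$ of $W_1$ is independent, since the four simple points on $Y$ collide into a sixth double point for $\cH_{3,2}$. The splitting $(12,6)$ leaves dimension at most $0+2=\beta-\eps$, even without these four points. Thus (D2) holds for both values of $k$.

\emph{The partition $(4,2)$, with $s=21$.} We first show that nine points are independent on $W/W_1$, which has dimension $48$. Apply Lemma~\ref{lem:horace} to the divisor $\{t=0\}$ of $D$, with six points on it and three general points. Here $\tau=3$. The three points kill $\cY_{2,2}$. By the splitting $(2,1)^*$, they leave dimension $6$ in $\cY_{3,2}\oplus t\cY_{2,2}$. Hence $R'=0$, and $\dim(W/W_1)[9]=3$.

We therefore take $(\beta,\eps,g)=(9,3,9)$. The system $W_2$ is that of the quartics of $\PP^3$ singular at one point, so nine points kill it by Theorem~\ref{thm:AH}. The splitting $(7,3,2)$ of $W_1$ leaves dimension $4+1+1=6$. Here the three simple points on $Y$ collide into a fourth double point for $\cH_{3,1}$. Thus (D2) holds.
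\end{proof}

\section{Secant varieties of \texorpdfstring{$F_{(p,q),n}$}{F(p,q;n)}}\label{sec:final}

\subsection{The embedding $\cO(1,2)$}

\begin{proposition}\label{prop:32}
For $m\geq4$, the system $\cX_{3,2}$ is nondefective with $2m-2$ points on $H$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:cod2} with the standard choice. Then
\[
\beta=\Bigl\lfloor\frac{m^2(m+1)(m+2)}{48}\Bigr\rfloor\geq2m-2,\qquad
-1<k-\frac{(m+1)(m+2)(4m+3)}{48}<2.
\]
For $m=4,5,6$, the pair $(\beta,\eps)$ is $(10,0)$, $(21,7)$, $(42,0)$, and $k$ lies in $\{11,12\}$, $\{21\}$, $\{31,32\}$, respectively.

\emph{Condition (C1).} Rescaling $t$ degenerates $W_1$ to $u\cH_{3,1}\oplus t\cH_{2,2}$. In the chart $t=ut'$ of the blow-up, this is $\cH_{3,1}\oplus t'\cH_{2,2}$, and $E=\{u=0\}$. Use the splitting $(k_0,k_1)$, with the $\eps$ special points in $Z_0$ and
\[
k_0=\lfloor r_3\rfloor=\Bigl\lfloor\frac{m(m+1)(m+2)}{16}\Bigr\rfloor,\qquad k_1=k-k_0<\frac{(m+1)(m+2)(m+3)}{48}+3.
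\]
The conditions on $\cH_{3,1}$ are independent by Lemma~\ref{lem:H1}, because $k_1\leq B_3-r_3$.

The system $\cH_{2,2}$ is that of the quadrics on $\Gr(2,V_n)$. Its dimension is $m(m+1)^2(m+2)/12\geq(2m-1)k_1+k_0$. It remains to show that $k_1$ general double points and $\eps$ general points of $\Gr(2,V_m)$ are independent on it. For $m\geq6$, the $\eps$ points collide into one more double point. Lemma~\ref{lem:stat}(a) applies to these $k_1+1$ points, since $(2m-1)(k_1+m-1)<h_{2,2}$.

For $m=4,5$ we have $k_1\leq5$ and $k_1=8$, and Lemma~\ref{lem:stat}(a) applies to the $k_1$ points. This finishes $m=4$, where $\eps=0$. For $m=5$, the linear forms vanishing at the eight points form a space of dimension $7$, which restricts injectively to $\Gr(2,V_5)$. Their products with one of them are quadrics singular at the eight points. So the seven special points are independent too.

\emph{Condition (C2).} The space $W_2$ consists of the forms $\sum_{i=1}^nv_iQ_i(z)$ with $Q_i$ quadratic. It is killed by $g_0=\binom m2+1$ points. To see this, move their components $v$ to the coordinate points, using each at least once. Every $Q_i$ is then singular at one general point and vanishes at $\binom m2$ others. The values of $k$ and $\eps$ above give $g\geq g_0$.

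\emph{Condition (C3).} The normal derivatives of a subspace $S$ of rank one lie in a saturated subsheaf $\cO(c,d)$ of $\cU\otimes\cO(1,2)$. One such subsheaf is $\ell\otimes\cO(1,2)=\cO(0,2)$. Any other maps nontrivially to the quotient $\cO(2,1)$, so that $d\leq1$. Also $c\leq1$, because $\cU$ is trivial on the fibres of $Y\to\Gr(2,V_m)$. If $c,d\leq1$ and $(c,d)\neq(1,1)$, then $\dim S\leq\binom m2\leq\beta$.

For the two remaining types, keep $g_0$ general points and put the other $j=k-g_0$ on $E$. The bounds on $k$ give $j\geq m^3/16$, and so $(2m-3)j\geq m^2(m^2-1)/12=y_{2,2}$. For the subsheaf $\cO(0,2)$, Lemma~\ref{lem:stat}(a) gives
\[
\dim S\leq\dim\cY_{2,2}[j]\leq\binom{2m-3}2\leq\beta.
\]
For $(c,d)=(1,1)$, the inclusion of the subsheaf is an element of $H^0(\cU^*)=V_m^*$. So $S|_E=\sigma(z)S'$, with $\sigma$ a linear form and $S'\subseteq\cY_{2,1}$. The form $\sigma$ vanishes at no more than $m-1$ of the $j$ points. Hence $\dim S\leq\dim\cY_{2,1}[j-m+1]$, which is $0$ for $m\geq5$. For $m=4$, it is $8\leq\beta$ when $k=12$, and $14\leq17=\dim R-\beta$ when $k=11$.
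\end{proof}

\subsection{The embeddings $\cO(1,b)$ with $b\geq3$}

We will use the values
\[
h_{3,2}=\frac{m(m+1)^3(m+2)}{24},\qquad h_{4,2}=\frac{(m+1)(3m+2)}{10}B_4,\qquad
y_{4,3}=\frac{m^2(m+1)^2(m-1)(m+2)(m+3)}{360}.
\]

\begin{proposition}\label{prop:a1}
Let $q\geq3$ and $(m,q)\neq(3,3)$. Then $\cX_{q+1,q}$ is nondefective with $2m-2$ points on $H$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:div} to $W=\cX^\circ_{q+1,q}$ and $D=\{u=0\}$, as in \eqref{eq:rows}. We take $2m-2$ of the $g$ points to be general on $\{t=0\}$. In the splittings of $W_1$ and $W_2$ below, these points are placed in $Z_0$.

\emph{The choice of $\beta$.} Put $y'=y_{q+1,q}$ and $y''=y_{q,q}$. By Lemma~\ref{lem:stat}, the splitting $(\lfloor\xi_0\rfloor,\lfloor\xi_1\rfloor)^*$ of $W/W_1$ is independent whenever $\xi_1\geq0$ and
\begin{equation}\label{eq:xi}
(2m-2)\xi_0+2\xi_1\leq y'-2m+3,\qquad \xi_0+(2m-3)\xi_1\leq y'',\qquad \xi_0>(2m-3)(m-3).
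\end{equation}
We then take $\beta=\lfloor\xi_0\rfloor+\lfloor\xi_1\rfloor$. In five cases we use the following solutions.
\[
\begin{array}{c|ccccc}
(m,q)&(3,4)&(3,5)&(3,6)&(3,7)&(4,3)\\\hline
(y',y'')&(35,15)&(48,21)&(63,28)&(80,36)&(140,50)\\
(\xi_0,\xi_1)&(7,2)&(9,4)&(12,5)&(15,7)&(20,6)\\
(\beta,\eps)&(9,5)&(13,4)&(17,6)&(22,6)&(26,8)
\end{array}
\]
In all other cases we impose equality in the first two relations of \eqref{eq:xi}. By \eqref{eq:ratios} we have $2y''\leq y'\leq(2m-2)y''$. Hence $\xi_1>0$ and, since $y'\geq y_{4,3}$,
\[
\xi_0>\frac{2m-4}{2m-3}\cdot\frac{y'}{2m-2}-1>(2m-3)(m-3).
\]
Rounding gives $\eps\leq6m-6$. In these cases $y'+y''\geq20m^2-18m+1$, and so $\beta\geq10m-7$.

\emph{Condition (D2).} Define $\eta_0$ and $\eta_1$ by
\begin{equation}\label{eq:eta}
(2m-1)\eta_0+\eta_1=h_{q+1,q-1},\qquad \eta_0+(2m-1)\eta_1=h_{q,q-1}.
\end{equation}
By \eqref{eq:ratios} we have $\eta_0\geq\eta_1\geq0$, and so $\eta_0\geq h_{q+1,q-1}/(2m)\geq8m-8$. Use the splitting $(k_0,k_1)=(\lfloor\eta_0\rfloor,\lfloor\eta_1\rfloor)$ of $W_1$. For $(m,q)=(3,4)$, use $(25,13)$ instead. Place the $\eps$ special points in $Z_0$, on $Y$.

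If this splitting is independent, it leaves $\Lambda\leq4m-1$. More precisely, $\Lambda=2$ for $(m,q)=(3,4)$, and $\Lambda=9$ for $(3,5)$. So $\Lambda+\eps\leq\beta$ in all cases.

The conditions on $\cH_{q+1,q-1}$ are independent by Proposition~\ref{prop:H}, since $(2m-2)\eps\leq y_{q+1,q-1}$. On $\cH_{q,q-1}$, the $\eps$ simple points on $Y$ collide into $c=\lceil\eps/(2m-2)\rceil\leq3$ double points. It therefore suffices to find $k_1+c$ independent double points, $c$ of them on $Y$.
\begin{itemize}
\item If $q\geq4$ and $(m,q)\neq(3,4)$, Proposition~\ref{prop:H} provides them, because $\eta_0\geq3(2m-1)$.
\item If $(m,q)=(3,4)$, we need $15$ points, and Lemma~\ref{lem:small} provides them.
\item If $q=3$, use the splitting $(j_0,j_1,0)$ of $\cH_{3,2}$, where $j_0=\lfloor y_{3,2}/(2m-2)\rfloor$ and $j_1=\lfloor(y_{3,1}-j_0)/(2m-2)\rfloor$. It is independent and leaves dimension at most $B_3+4m-6$. For $m\geq6$ this is enough, since $\eta_0\geq\frac52B_3\geq B_3+10m$. For $m=4,5$, it gives $15$ and $31$ points, whereas we need at most $15$ and $29$.
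\end{itemize}

\emph{Condition (D1).} By \eqref{eq:ratios} we have $\beta\leq(w_1-w_2)/6$. So \eqref{eq:g} gives
\begin{equation}\label{eq:ga1}
2mg\geq w_2+\tfrac56(w_1-w_2)-(6m-5)(2m-1).
\end{equation}

Let $q\geq4$ and $(m,q)\neq(3,4)$. Both summands of $W_2$ are nondefective by Proposition~\ref{prop:H}. Solve the analogue of \eqref{eq:eta} for them and round up. By \eqref{eq:two}, fewer than $w_2/(2m)+2$ points kill $W_2$. Now $w_1-w_2\geq95$ if $m=3$, and $w_1-w_2\geq2y_{4,3}$ if $m\geq4$. So \eqref{eq:ga1} gives $g\geq w_2/(2m)+1$, as required.

If $(m,q)=(3,4)$, then $g\geq32$. The splitting $(20,12)$ kills $W_2$, since $\cH_{5,2}[20]=0$ and $\dim\cH_{4,2}[12]=6$.

If $q=3$, the splitting $(\phi_4,\phi_3)$ kills $W_2$. For $m=4$ it uses $20+11$ points, and $g=36$. For $m\geq5$, inequality \eqref{eq:ga1} gives
\[
g>\frac{3m+5}{24}B_4+\frac{5(m+1)^3(m+2)}{288}-6m+5\geq\frac{77}{100}B_4+4>\phi_4+\phi_3.\qedhere
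\]
\end{proof}

\subsection{The Horace induction}

\begin{proposition}\label{prop:rest}
Let $q\geq2$, $p\geq q+2$ and $(m,p)\neq(3,4)$. Then $\cX_{p,q}$ is nondefective with $2m-2$ points on $H$.
\end{proposition}

\begin{proof}
We use induction on $p$, and apply Proposition~\ref{prop:div} to $H\subset X$. Here $W_j=\alpha(v)^j\cX_{p-j,q}$. Write $h_{p,q}=(2m-1)\beta+\eps$ with $0\leq\eps\leq2m-2$. Then $\beta\geq2m-2$, and the $\beta$ points are independent by Proposition~\ref{prop:H}.

Condition (D2) follows from Propositions~\ref{prop:32} and~\ref{prop:a1} and the induction hypothesis, unless $(m,p)=(3,5)$. In that case $h_{p,q}$ is $98$ or $140$, so $\eps\leq3$. Three general flags lie on a common translate of $H$, so Proposition~\ref{prop:small} gives (D2).

Put $h=h_{p-1,q}$. By \eqref{eq:ratios} and \eqref{eq:g},
\[
\beta\leq\frac{3(m+3)}{10(2m-1)}\,h,\qquad 2mg\geq x_{p-2,q}+h-\beta-(2m-1)^2.
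\]
If $p\geq q+3$, then $\cX_{p-2,q}$ is nondefective, and $h-\beta\geq\frac{16}{25}h_{3,2}\geq(2m-1)^2$. This gives (D1).

If $p=q+2$, apply Lemma~\ref{lem:stat}(a) on $\Gr(2,V_n)$. It shows that the $g$ points kill $\cX_{q,q}$ as soon as $g>x_{q,q}/(2m-1)+m-2$. Since $x_{q,q}=h_{q,q}\leq h$, it is enough that
\[
\frac{17m-29}{20m-10}\,h>6m^2-8m+1.
\]
This holds for $m=3$ because $h\geq h_{4,3}=90$, and for $m\geq4$ because $h\geq h_{3,2}$.
\end{proof}

\subsection{Classification}

\begin{theorem}[Classification of the secant varieties of $\Fl(1,2;V_n)$]\label{thm:main}
Let $n\geq3$ and $a,b,s\geq1$, and put $N=\dim\Sch_{(a+b,b)}V_n$. Then
\[
\dim\sigma_s(F_{(a+b,b),n})=\min\{N,\ s(2n-2)\}-1,
\]
unless $(n,a,b,s)$ is $(3,1,1,2)$, $(4,1,1,3)$ or $(3,2,2,7)$. In these three cases the dimension is smaller by one.
\end{theorem}

\begin{proof}
The case $n=3$ is Theorem~\ref{thm:BD}. Let $n=m+1\geq4$, and assume the statement for $m$. For $b=1$, apply Theorem~\ref{thm:BCI} and Proposition~\ref{prop:p1}. For $b\geq2$, apply Proposition~\ref{prop:small} if $n=4$ and $a+b\leq4$. Otherwise apply Proposition~\ref{prop:32} or~\ref{prop:a1} if $a=1$, and Proposition~\ref{prop:rest} if $a\geq2$.
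\end{proof}

\begin{corollary}\label{cor:rank}
Keep the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] The generic rank with respect to $F_{(a+b,b),n}$ is $\lceil N/(2n-2)\rceil$. The only exceptions are $(n,a,b)=(3,1,1)$ and $(3,2,2)$, where it is $3$ and $8$.
\item[(b)] If $(s+1)(2n-2)\leq N$, a general point of $\sigma_s(F_{(a+b,b),n})$ lies in the span of a unique set of $s$ points of $F_{(a+b,b),n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. For (b), we use a theorem of Massarenti and Mella \cite[Theorem~1.5]{MM}. It states that an irreducible nondegenerate $d$-fold in $\PP^{N-1}$ is $s$-identifiable if its Gauss map is nondegenerate, $(s+1)(d+1)\leq N$, and it is not $(s+1)$-defective. A smooth nonlinear variety has nondegenerate Gauss map. Apart from the trivial case $s=1$, this leaves only $(n,a,b,s)=(4,1,1,2)$.

In that case, realize $\Sch_{(2,1)}V_4$ in $\Sym^2V_4\otimes V_4$, so that a flag corresponds to $v^2\otimes v'-vv'\otimes v$. A general point of $\sigma_2$ is supported on no proper subspace of $V_4$. So in any of its decompositions, the vectors $v_1,v_1',v_2,v_2'$ form a basis. Contraction with $V_4^*$ gives the space $\langle v_1^2,v_1v_1',v_2^2,v_2v_2'\rangle$. Up to scalars, its only squares are $v_1^2$ and $v_2^2$, and its elements divisible by $v_i$ form $v_i\langle v_i,v_i'\rangle$. This determines both flags.
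\end{proof}

\end{document}
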